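# A short proof of the Doty–Green presentation of affine $q$-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n>r$, Doty and Green presented the affine $q$-Schur algebra $\widehat S(n,r)$ by adding two families of relations to those of quantum affine $\mathfrak{gl}_n$. We give a short elementary proof based on moving $r$ particles around a circle with $n$ sites. It uses no earlier presentation of a Schur algebra, no Schur–Weyl duality and no canonical bases. In idempotent form it needs no cubic Serre relations, and it works over any commutative ring in which $[r]!$ is invertible.

## 1. Introduction

### 1.1. The theorem

As in [DG], let $n>r\ge3$; smaller $r$ is treated in §6. The indices of $E_i,F_i,K_i$ and the coordinates of $\lambda\in\mathbb Z^n$ are read modulo $n$. Let $\varepsilon_i$ be the standard basis of $\mathbb Z^n$, and put
$$\alpha_i=\varepsilon_i-\varepsilon_{i+1},\qquad \Lambda=\{\lambda\in\mathbb Z_{\ge0}^n:\lambda_1+\dots+\lambda_n=r\},\qquad \omega=(1^r,0^{n-r}).$$
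Let $\Bbbk$ be a commutative ring with an invertible element $v$. Put $q=v^2$, and for $a\ge 0$ put $[a]=v^{a-1}+v^{a-3}+\dots+v^{1-a}=-[-a]$.

**The Schur algebra.** Let $W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(k+r)=w(k)+r$. It is generated by $\tau:k\mapsto k+1$ and the periodic transpositions $s_k$ of $k$ and $k+1$. Its Hecke algebra $H$ over $\Bbbk$ has generators $T_\tau^{\pm1}$ and $T_k$ ($k\in\mathbb Z/r$), with relations
$$(T_k+1)(T_k-q)=0,\qquad T_\tau T_k=T_{k+1}T_\tau,$$
$$T_kT_{k+1}T_k=T_{k+1}T_kT_{k+1},\qquad T_kT_l=T_lT_k\quad(l\ne k\pm1).$$
If $w=\tau^zs_{k_1}\cdots s_{k_l}$ with $l=\ell(w)$ minimal, put $T_w=T_\tau^zT_{k_1}\cdots T_{k_l}$. These elements form a basis of $H$.

For $\lambda\in\Lambda$, let $S_\lambda\subset\langle s_1,\dots,s_{r-1}\rangle$ be the Young subgroup, and let $x_\lambda=\sum_{y\in S_\lambda}T_y$. Let $D_\lambda$ be the set of shortest representatives of the cosets $S_\lambda w$. We use the standard facts that
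$$T_{yd}=T_yT_d,\qquad x_\lambda T_y=q^{\ell(y)}x_\lambda\qquad(y\in S_\lambda,\ d\in D_\lambda),$$
so that the $x_\lambda T_d$ form a basis of $x_\lambda H$. The *affine $q$-Schur algebra* [G] is
$$\widehat S(n,r)=\operatorname{End}_H\Big(\bigoplus_{\lambda\in\Lambda}x_\lambda H\Big).$$

**The quantum group.** The $\mathbb Q(v)$-algebra $U$ is generated by $E_i$, $F_i$ and commuting invertible elements $K_i$, with relations
$$K_iE_j=v^{(\alpha_j)_i}E_jK_i,\qquad K_iF_j=v^{-(\alpha_j)_i}F_jK_i,\qquad E_iF_j-F_jE_i=\delta_{ij}\frac{K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}}{v-v^{-1}},$$
and, for $X=E$ and $X=F$,
$$X_iX_j=X_jX_i\quad(j\ne i\pm1),\qquad X_i^2X_j-[2]X_iX_jX_i+X_jX_i^2=0\quad(j=i\pm1).$$
The last relations are the *cubic Serre relations*.

Let $V$ have basis $u_t$ ($t\in\mathbb Z$). It is a $U$-module with $E_iu_{t+1}=u_t$, $F_iu_t=u_{t+1}$ and $K_iu_t=vu_t$ for $t\equiv i\pmod n$. On the remaining basis vectors, $E_i$ and $F_i$ act as $0$ and $K_i$ acts as $1$. The usual coproduct
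$$\Delta E_i=E_i\otimes K_iK_{i+1}^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}K_{i+1}\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i$$
makes $V^{\otimes r}$ a $U$-module.

**Theorem A** (Doty–Green [DG, Theorem 1.6.1]). *Let $\bar U$ be the quotient of $U$ by the relations*
$$K_1\cdots K_n=v^r,\qquad (K_i-1)(K_i-v)\cdots(K_i-v^r)=0\quad(1\le i\le n).\tag{1}$$
*Then $\bar U$ acts faithfully on $V^{\otimes r}$, and $\bar U\cong\widehat S(n,r)$ over $\mathbb Q(v)$.*

### 1.2. Previous proofs

The proof in [DG] rests on two earlier presentations: that of the finite $q$-Schur algebra by Doty and Giaquinto [DGi1], and a different presentation of $\widehat S(n,r)$ by Green [G, Proposition 2.5.1]. The surjection $\bar U\to\widehat S(n,r)$ is taken from Green's Schur–Weyl duality [G, Theorem 3.4.8] and Lusztig's theorem on aperiodic canonical basis elements [L, Theorem 8.2]. Doty and Green then construct a section of this surjection and prove that the section is onto.

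McGerty [M, §6] gave a second proof, which also presents the image of $U$ when $n\le r$. It relies on Beck and Nakajima's theory of cells in the canonical basis of a quantum affine algebra [BN]. Deng, Du and Fu [DDF, Chapter 5] build on McGerty's result and also present $\widehat S(r,r)$. I know of no more elementary proof of Theorem A. The cases $n\le r$ are not treated here.

### 1.3. What is new

We prove Theorem A directly from the definitions and standard facts in §1.1. Let $A$ be the $\Bbbk$-algebra with generators $E_i,F_i$ and $1_\lambda$ ($\lambda\in\mathbb Z^n$), subject to the following relations.

- **(A1)** The $1_\lambda$ are orthogonal idempotents with sum $1$, and $1_\lambda=0$ for $\lambda\notin\Lambda$.
- **(A2)** $E_i1_\lambda=1_{\lambda+\alpha_i}E_i$ and $F_i1_\lambda=1_{\lambda-\alpha_i}F_i$.
- **(A3)** $(E_iF_j-F_jE_i)1_\lambda=\delta_{ij}[\lambda_i-\lambda_{i+1}]1_\lambda$.
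- **(A4)** $E_iE_j=E_jE_i$ and $F_iF_j=F_jF_i$ for $j\ne i\pm1$.

These relations hold on $V^{\otimes r}$, with $1_\lambda$ acting as the projection onto the weight space where $K_i=v^{\lambda_i}$ for all $i$. All the matrix entries lie in $\mathbb Z[v^{\pm1}]$, so $A$ acts on $V^{\otimes r}$ over any $\Bbbk$. Put $e=1_\omega$.

**Theorem B.**

1. *There is an algebra isomorphism $H\cong eAe$. Moreover, $Ae\cong\bigoplus_\lambda x_\lambda H$ as right $H$-modules, and $Ae\cong V^{\otimes r}$ as left $A$-modules.*
2. *If $[1],\dots,[r]$ are invertible in $\Bbbk$, then $A\cong\widehat S(n,r)$, and $A$ acts faithfully on $V^{\otimes r}$.*

Theorem A follows by diagonalizing the $K_i$.

The main idea is to view $E_i$ and $F_i$ as moving particles, and to consider only monomials in which *a particle moves only when it is alone on its site*. Such a monomial depends only on the initial and final positions (§2). This gives the Hecke generators and most of their relations without calculation (§3). One induction then shows that these monomials generate $Ae$ over $H$ (§4).

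Several ingredients come from earlier work. The Hecke generators are those of [G] and [DG]. Identity (2) below is the simplest case of the "cancellation principle" of [DG], where monomials are also used to pass between weights. Morita equivalence with $H$ is a familiar theme; see [CP] and [DDF, §4.1]. The braid calculation in §3 is of a kind familiar from the ladder calculus of [CKM]. In finite type, the redundancy of the Serre relations was observed by Rouquier; see [DGi2, §5].

## 2. Moving particles

By (A1)–(A3),
$$E_iF_i1_\lambda=[\lambda_i]1_\lambda\ \text{ if }\lambda_{i+1}=0,\qquad F_iE_i1_\lambda=[\lambda_{i+1}]1_\lambda\ \text{ if }\lambda_i=0.\tag{2}$$
The relations also show that $A$ has an anti-automorphism $*$ which exchanges $E_i$ with $F_i$ and fixes each $1_\lambda$.

Call a map $f:\mathbb Z\to\mathbb Z$ *periodic* if $f(k+r)=f(k)+n$. We say that *particle* $k$ is at *site* $f(k)$. The *weight* $\operatorname{wt}f\in\Lambda$ has $i$-th coordinate $|f^{-1}(i)|$. A particle always moves together with its translates by $r\mathbb Z$. So when comparing moves we read particles modulo $r$ and sites modulo $n$. Since $n>r$, there is always an empty site.

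A *configuration* is a weakly increasing periodic map. Each $\lambda\in\Lambda$ is the weight of a unique configuration $f_\lambda$ that maps $\{1,\dots,r\}$ into $\{1,\dots,n\}$. The configurations of weight $\lambda$ are the $f_\lambda\tau^z$ with $z\in\mathbb Z$. Write $o=f_\omega$, so that $o(k)=k$ for $1\le k\le r$.

A *move* takes a particle that is **alone on its site** to a neighbouring site, which may be occupied. The result is again a configuration. Particles that share a site are stuck there forever.

A move from $i$ to $i+1$ has label $F_i$, and a move from $i+1$ to $i$ has label $E_i$. A *path* is a sequence of moves. If a path from $f$ to $g$ has successive labels $X_1,\dots,X_l$, its *value* is
$$X_l\cdots X_1\,1_{\operatorname{wt}f}\ \in\ 1_{\operatorname{wt}g}\,A\,1_{\operatorname{wt}f}.$$

**Lemma 1.** *Let $f,g$ be configurations such that every particle $k$ with $f(k)\ne g(k)$ is alone in $f$. Then there is a path from $f$ to $g$ in which each particle moves only towards its destination.*

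*Proof.* We induct on $\sum_{k=1}^r|f(k)-g(k)|$. By left–right symmetry, assume that $f(k)<g(k)$ for some $k$. As long as $f(k)+1=f(k+1)<g(k+1)$, replace $k$ by $k+1$. This process stops because there is an empty site. Now move $k$ to the right.

It suffices to check that the hypothesis still holds. This is clear if $k$ lands on an empty site. Otherwise $f(k+1)=f(k)+1$, and by the choice of $k$,
$$g(k+1)\le f(k+1)=f(k)+1\le g(k)\le g(k+1).$$
So $k$ and $k+1$ are now both at their destinations. Any other particle on that site was not alone in $f$, so it is at its destination too. ∎

**Lemma 2.** *Any two paths from $f$ to $g$ have the same value.*

*Proof.* **Step 1: reduction to one direction.** Consider consecutive moves $a\to a'$ and $c\to c'$ in opposite directions.

- If $c=a'$, then one particle goes to an empty site and returns. By (2), both moves can be deleted.
- If $c\ne a'$, then $c'\ne a$. Also $c\ne a$, since the first move empties $a$. Thus neither move affects the starting site of the other, and they can be made in either order. Their labels are $E_i$ and $F_j$ with $i\ne j$, so interchanging them preserves the value.

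Replace each of the two paths by a shortest path with the same endpoints and value. No sequence of interchanges can now lead to a deletion, so the left moves can be shuffled arbitrarily among the right moves. No particle moves in both directions, since otherwise some shuffle would make two opposite moves of that particle consecutive.

Put the right moves first. Both paths then pass through the configuration $\max(f,g)$. By symmetry, it remains to compare two paths $p,p'$ with the same endpoints that consist of right moves only.

**Step 2: right moves.** Each particle makes the same number of moves in $p$ as in $p'$. Let the first move of $p$ take particle $k$ from $i$ to $i+1$. Consider the moves of $p'$ that precede the first move of $k$.

None of them starts or ends at $i$, because $k$ must remain alone there. None starts at $i+1$ either. Indeed, the particle making such a move would have been at $i+1$ from the beginning. In $p$ it would be stuck after the first move, and so would never move.

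These moves therefore have labels $F_j$ with $j\ne i-1,i,i+1$. By (A4), the first move of $k$ can be brought to the front of $p'$ without changing the value. Induction on the length finishes the proof. ∎

Since $o$ is injective, Lemmas 1 and 2 let us define, for every configuration $f$,
$$m_f=\text{the value of any path from }o\text{ to }f.$$
Thus $m_o=e$, and
$$Xm_f=m_g\quad\text{for every move }f\to g\text{ with label }X.\tag{3}$$

Such a move empties its starting site. So (2) gives $XX^*1_{\operatorname{wt}g}=[a]1_{\operatorname{wt}g}$, where $a$ is the number of particles of $g$ on the arrival site. By induction along a path,
$$m_fm_f^*=c_f1_{\operatorname{wt}f},\quad\text{where }c_f\text{ is a product of factors }[a]\text{ with }1\le a\le r.\tag{4}$$

A path from $o$ to an injective configuration $h$ visits only injective configurations. Its reverse is therefore a path, with value $m_h^*$. By Lemma 2,
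$$m_h^*m_h=e,\qquad m_hm_h^*=1_{\operatorname{wt}h}\qquad(h\text{ injective}).\tag{5}$$

Finally, renumbering the particles turns a path from $o$ to $f$ into a path from $o\tau^z$ to $f\tau^z$ with the same value. Hence $m_{f\tau^z}=m_fm_{o\tau^z}$. It follows that $\rho:=m_{o\tau}$ is invertible in $eAe$, and that
$$m_{f\tau^z}=m_f\rho^z\qquad(z\in\mathbb Z).\tag{6}$$

## 3. The Hecke relations

**Lemma 3.** *For each $k\in\mathbb Z$ there is a unique $C_k\in eAe$ such that*
$$E_iF_im_f=F_iE_im_f=m_fC_k\tag{7}$$
*for all $i$ and all configurations $f$ with $f^{-1}(i)=\{k\}$ and $f^{-1}(i+1)=\{k+1\}$. Moreover, $C_k^2=[2]C_k$, and*
$$m_fC_k=[2]m_f\quad\text{whenever }f(k)=f(k+1).\tag{8}$$

*Proof.* The first equality in (7) is (A3).

Fix $i$. Since $n>r$, we can choose an injective configuration $h$ with $h(k)=i$, $h(k+1)=i+1$ and site $i+2$ empty. Put $C(i)=m_h^*E_iF_im_h$. Then $E_iF_im_h=m_hC(i)$ by (5).

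For $f$ as in (7), Lemma 1 gives a path from $h$ to $f$ whose moves avoid the sites $i$ and $i+1$. Its labels commute with $E_i$ and $F_i$, so $E_iF_im_f=m_fC(i)$. In particular, by (5), $C(i)=m_f^*E_iF_im_f$ for every injective such $f$. So $C(i)$ does not depend on $h$, and it is the only possible value of $C_k$.

Next we show that $C(i)$ does not depend on $i$. Obtain $g$ from $h$ by putting the particles $k,k+1$ both at $i+1$. Obtain $h'$ by putting them at $i+1,i+2$. By (3), $F_im_h=m_g=E_{i+1}m_{h'}$. Therefore
$$C(i)=m_g^*m_g=m_{h'}^*F_{i+1}E_{i+1}m_{h'}=C(i+1).$$
This proves (7), with $C_k$ the common value.

By (7) and (2),
$$m_gC_k=F_im_hC_k=F_iE_im_g=[2]m_g.$$
Multiplying on the left by $m_g^*$ gives $C_k^2=[2]C_k$. If $f(k)=f(k+1)$, choose $i=f(k)-1$. Lemma 1 then gives a path from $g$ to $f$, and multiplying by its value gives (8). ∎

**Lemma 4.** *There is an algebra homomorphism $\theta:H\to eAe$ with $\theta(T_\tau)=\rho$ and $\theta(T_k)=vC_k-e$.*

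*Proof.* Uniqueness in Lemma 3 gives $C_{k+r}=C_k$. Choose an injective configuration $h$ with the particles $k+1,k+2$ at sites $i,i+1$. Then $h\tau$ has the particles $k,k+1$ at these sites. By (6) and (7),
$$m_h\rho C_k=E_iF_im_h\rho=m_hC_{k+1}\rho.$$
Hence $\rho C_k=C_{k+1}\rho$, by (5).

The quadratic relation follows from $C_k^2=[2]C_k$. Given this, and after conjugation by powers of $\rho$, the remaining relations reduce to
$$C_1C_l=C_lC_1\quad(3\le l\le r-1),\qquad C_1C_2C_1-C_1=C_2C_1C_2-C_2.$$
Taking $f=o$ in (7) gives $C_k=E_kF_ke=F_kE_ke$ for $1\le k<r$. So the first relation follows from (A3) and (A4). For the second, we compute
$$\begin{aligned}
C_1C_2C_1&=E_1E_2(F_1E_1)F_2F_1e=E_1(E_2F_2)F_1e=E_1F_2E_2F_1e+C_1,\\
C_2C_1C_2&=F_2F_1(E_2F_2)E_1E_2e=F_2(F_1E_1)E_2e=F_2E_1F_1E_2e+C_2.
\end{aligned}$$
The first line uses (2) at the weight $(0,1,2,\dots)$ and then (A3) at $(0,2,1,\dots)$. The second line uses (2) at $(2,1,0,\dots)$ and then (A3) at $(1,2,0,\dots)$. The two monomials on the right are equal, because $E_1F_2=F_2E_1$ and $E_2F_1=F_1E_2$. ∎

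From now on, $Ae$ is a right $H$-module through $\theta$. Write $m_\lambda=m_{f_\lambda}$ and $c_\lambda=c_{f_\lambda}$.

## 4. Spanning

**Lemma 5.** *For every $\lambda\in\Lambda$, we have $1_\lambda Ae=m_\lambda H$.*

*Proof.* Put $P_\lambda=m_\lambda H\subset1_\lambda Ae$ and $P=\bigoplus_\lambda P_\lambda$. By (6), $P_\lambda=m_fH$ for every configuration $f$ of weight $\lambda$. So (3) gives
$$E_jP_\mu=P_{\mu+\alpha_j}\ \text{ if }\mu_{j+1}=1,\qquad F_jP_\mu=P_{\mu-\alpha_j}\ \text{ if }\mu_j=1.\tag{9}$$
Since $e\in P$, it suffices to show that $P$ is a left ideal. We prove the following by induction on $a$:
$$F_iP_\lambda\subset P\ \text{ whenever }\lambda_i=a,\qquad E_iP_\lambda\subset P\ \text{ whenever }\lambda_{i+1}=a.\tag{$*_a$}$$
For $a=0$ the products vanish, and for $a=1$ we use (9). Let $a\ge2$. We treat $F_i$; the argument for $E_i$ is its mirror image.

**Case 1: $\lambda_{i+1}=0$.** Put $\mu=\lambda-\alpha_i$, so that $(\mu_i,\mu_{i+1})=(a-1,1)$. By (9), $F_iP_\lambda=F_iE_iP_\mu$. If $a=2$, this lies in $P_\mu$ by (7). If $a\ge3$, then (A3), $(*_{a-1})$ and $(*_2)$ give, in turn,
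$$F_iE_iP_\mu\ \subset\ E_iF_iP_\mu+P_\mu\ \subset\ E_iP_{\mu-\alpha_i}+P_\mu\ \subset\ P.$$

**Case 2: $\lambda_{i+1}>0$.** Let $j+1$ be the first empty site after $i$. Then $i<j<i+n-1$ and $\lambda_j>0$. Put $\mu=\lambda-\alpha_j$. By (9) and (A3),
$$F_iP_\lambda=F_iE_jP_\mu=E_jF_iP_\mu.$$
The weight $\mu-\alpha_i$ has exactly one particle at site $j+1$, so $E_jP_{\mu-\alpha_i}\subset P$ by (9). It therefore suffices to show that $F_iP_\mu\subset P$.

Replacing $\lambda$ by $\mu$ keeps $\lambda_i=a$ and increases the bounded integer $\sum_{t=1}^{n-1}t\lambda_{i+t}$ by one. After finitely many such replacements we reach Case 1. ∎

## 5. Proofs of the theorems

**Proof of Theorem B(1).** If $s_k\in S_\lambda$, then (8) gives $m_\lambda T_k=(v[2]-1)m_\lambda=qm_\lambda$. Hence the linear map defined by $x_\lambda T_d\mapsto m_\lambda T_d$ for $d\in D_\lambda$ sends $x_\lambda T_w$ to $m_\lambda T_w$ for every $w\in W$. It is therefore $H$-linear.

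The space $V^{\otimes r}$ has the basis $b_g=u_{g(1)}\otimes\dots\otimes u_{g(r)}$, indexed by all periodic maps $g$. Consider
$$\bigoplus_\lambda x_\lambda H\ \xrightarrow{\ \varphi\ }\ Ae\ \xrightarrow{\ \psi\ }\ V^{\otimes r},\qquad \varphi(x_\lambda T_w)=m_\lambda T_w,\quad \psi(\xi)=\xi\, b_o.$$
The map $\psi$ is $A$-linear, and $\varphi$ is onto by Lemma 5. We show that $\psi\varphi$ is bijective.

By the coproduct formula, $F_ib_g$ is a sum over all ways of taking one particle of $g$ from site $i$ to site $i+1$. Each coefficient is a power of $v$. The same holds for $E_ib_g$, with particles going from $i+1$ to $i$. Write $\doteq$ for equality up to multiplying each term by a power of $v$. For every configuration $f$ and every $w\in W$, we have
$$m_fb_{ow}\doteq b_{fw},\qquad \rho^zb_{ow}\doteq b_{o\tau^zw},\qquad C_kb_{ow}\doteq b_{os_kw}+b_{ow}.$$
The first formula holds because only one particle is available at each move of a path. The second is a special case of the first. For the third, take $h$ as in the proof of Lemma 3. Then $C_k=m_h^*E_iF_im_h$ and $E_iF_ib_{hw}\doteq b_{hs_kw}+b_{hw}$, so the claim follows from the first formula and (5).

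Expanding a shortest expression for $d\in D_\lambda$ now gives
$$\psi\varphi(x_\lambda T_d)\ \in\ v^{\mathbb Z}\,b_{f_\lambda d}+\sum_{\ell(w)<\ell(d)}\Bbbk\, b_{f_\lambda w}.$$
Every periodic map of weight $\lambda$ has the form $f_\lambda w$, and it determines the coset $S_\lambda w$. So the vectors $b_{f_\lambda d}$, for $\lambda\in\Lambda$ and $d\in D_\lambda$, list the basis of $V^{\otimes r}$ without repetition. Each $b_{f_\lambda w}$ in the sum equals $b_{f_\lambda d'}$ for some $d'\in D_\lambda$ with $\ell(d')<\ell(d)$. Thus $\psi\varphi$ is triangular with respect to length, with invertible diagonal entries, and hence is bijective.

Since $\varphi$ is onto, both $\varphi$ and $\psi$ are bijective. On the summand $x_\omega H=H$, the map $\varphi$ is $\theta$, and its image is $eAe$ by Lemma 5. So $\theta$ is an isomorphism. ∎

**Proof of Theorem B(2).** By (4), $1=\sum_\lambda c_\lambda^{-1}m_\lambda m_\lambda^*$. We claim that left multiplication $A\to\operatorname{End}_{eAe}(Ae)$ is bijective.

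An element that kills $Ae$ kills every $m_\lambda$. It therefore kills $1$, and so is zero. If $\gamma\in\operatorname{End}_{eAe}(Ae)$ and $\xi\in Ae$, then $m_\lambda^*\xi\in eAe$, so
$$\gamma(\xi)=\Big(\sum_\lambda c_\lambda^{-1}\gamma(m_\lambda)m_\lambda^*\Big)\xi.$$
This proves the claim. By part (1), $\operatorname{End}_{eAe}(Ae)\cong\widehat S(n,r)$, and the faithful module $Ae$ is isomorphic to $V^{\otimes r}$. ∎

**Proof of Theorem A.** Take $\Bbbk=\mathbb Q(v)$. The relations (1) hold on $V^{\otimes r}$, because $K_ib_g=v^{\lambda_i}b_g$ with $\lambda=\operatorname{wt}g\in\Lambda$.

In $\bar U$, the $K_i$ commute and satisfy a polynomial with the distinct roots $1,v,\dots,v^r$. Lagrange interpolation gives orthogonal idempotents $1_\lambda$, for $\lambda\in\{0,\dots,r\}^n$, with
$$\sum_\lambda1_\lambda=1,\qquad K_i=\sum_\lambda v^{\lambda_i}1_\lambda.$$
Put $1_\lambda=0$ for all other $\lambda$. The relation $K_1\cdots K_n=v^r$ forces $1_\lambda=0$ unless $\lambda\in\Lambda$, so (A1) holds.

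The relations between the $K_i$ and $E_j$ show that $1_\mu E_j1_\lambda=0$ unless $\mu=\lambda+\alpha_j$, and similarly for $F_j$. This gives (A2). Relations (A3) and (A4) follow at once from those of $U$.

We obtain a surjection $A\to\bar U$ compatible with the actions on $V^{\otimes r}$. Since $A$ acts faithfully, this surjection is an isomorphism. Theorem A now follows from Theorem B(2). ∎

## 6. Remarks

**The identification used in [DG].** There, $\widehat S(n,r)$ is identified with the algebra of operators on $V^{\otimes r}$ generated by $U$ and the shifts $R^{\pm1}:b_g\mapsto b_{g\pm1}$. Our argument also shows that this algebra is the image of $U$. Taking a lone particle to an empty site has coefficient exactly $1$, so $R^{\pm1}e$ acts as $m_{o\pm1}$. Hence, as operators,
$$R^{\pm1}=\sum_\lambda c_\lambda^{-1}\,(R^{\pm1}m_\lambda R^{\mp1})\,m_{o\pm1}\,m_\lambda^*.$$
Conjugation by $R$ permutes the generators of $U$, so the right side lies in the image of $U$.

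**The other presentations in [DG].** The cubic Serre relations hold on $V^{\otimes r}$. Under the hypothesis of Theorem B(2), they therefore hold in $A$, and adding them changes nothing. Taking $\Bbbk=\mathbb Q(v)$ gives the idempotent presentation [DG, Theorem 2.6.1]. Taking $\Bbbk=\mathbb Q$ and $v=1$ gives its classical version [DG, Theorem 3.2.2]. The interpolation argument above, applied to Cartan generators with eigenvalues $0,1,\dots,r$, then gives [DG, Theorem 3.2.1].

**Small $r$.** The proof also covers $r\in\{1,2\}$ with $n\ge3$. For $r=2$, the algebra $H$ has no braid relation, and the last calculation in Lemma 4 is omitted. For $r=1$, we have $H=\Bbbk[T_\tau^{\pm1}]$, and everything involving the $C_k$ is omitted.
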